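# The Gradient Cost of Adiabatic Gauge Potentials in Chaotic Classical Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

**In a classical system, the gradient of the adiabatic gauge potential (AGP) sets the strength of the counterdiabatic force. Chaos makes this gradient diverge, so any usable AGP is approximate. We determine how good an approximation can be when its gradient is at most $G$. For a chaotic system with two degrees of freedom, Lyapunov exponent $\Lambda$, and a perturbation with diffusion constant $D$, we prove that the least variational action is asymptotically $D\mu\coth(\mu\ln G/\Lambda)$, where $\mu$ is the regularizer. The lower bound covers all phase space functions, and an explicit generator attains it. The same law holds for polynomial approximations, with the degree in place of $G$. For more degrees of freedom we obtain sharp upper and lower bounds. A logarithmic lower bound survives without any assumption on diffusion.**

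## 1 Introduction

Changing a parameter $\lambda$ of a Hamiltonian at a finite rate drives a system out of its stationary state. This can be prevented by adding a term $\dot\lambda\mathcal A$, where $\mathcal A$ is the adiabatic gauge potential (AGP) [1]. In classical mechanics the added force is proportional to $\nabla\mathcal A$, which makes the gradient a natural measure of cost.

Chaotic systems generally have no exact AGP [2, 3]. Approximations are found by minimizing an action over a set of trial functions [4, 5], often built from nested commutators or Poisson brackets [6, 7]. Recent classical simulations find that the gain from higher orders levels off [8]. The divergence of the AGP norm also serves as a probe of chaos [9–12]. This probe depends on the low-frequency spectrum of the perturbation and does not involve the Lyapunov exponents.

Rose, Karve and Campbell [13] brought the exponents into the picture by writing the gradient of the regularized AGP as an integral over the linearized flow. They argued, with numerical support, that it diverges when the regularizer $\mu$ is below the maximal exponent. They concluded that the adiabatic transformation is limited to the Lyapunov time. Their analysis treats particular filter functions, and leaves open whether another generator could do much better.

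In this paper we optimize over all generators. For two degrees of freedom, the least action compatible with a gradient of size $G$ is

$$
S(\mu,G)\simeq D\mu\coth\Big(\frac{\mu\ln G}{\Lambda}\Big),\qquad S(0,G)\simeq\frac{D\Lambda}{\ln G}. \tag{1}
$$

This joins the low-frequency weight $D$ and the Lyapunov exponent $\Lambda$ in one formula. The time $\ln G/\Lambda$ is analogous to the Ehrenfest time and to the dissipation time of noisy maps [14]. To our knowledge, neither Eq. (1) nor a gradient bound of this kind for arbitrary generators has been obtained before.

Sec. 2 gives the assumptions and the precise statement, which is proved in Sec. 3. Sec. 4 contains examples. Sec. 5 treats anomalous diffusion and polynomial approximations, and Sec. 6 concludes.

## 2 Adiabatic Gauge Potential

### 2.1 Variational Action

Let $M$ be a compact, connected, regular energy shell of a smooth Hamiltonian $H$. It carries the flow $\varphi_t$, the tangent map $\Phi(t)$, the normalized Liouville measure $m$, and a fixed Riemannian metric. We write $F(t)=F\circ\varphi_t$ and $\dot F=\{F,H\}$. Gradients are taken along $M$.

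Let $\Omega\subseteq M$ be an invariant set of positive measure on which the flow is ergodic. It need not fill the shell. The average $\langle\cdot\rangle$ and the $L^2$ norm $\|\cdot\|$ refer to $\nu=m(\,\cdot\,|\,\Omega)$. Put $V=\partial_\lambda H-\langle\partial_\lambda H\rangle$.

For a smooth real function $A$, the residual and the action [4, 8] are

$$
R=V-\dot A,\qquad S_\mu[A]=\|R\|^2+\mu^2\|A\|^2 . \tag{2}
$$

A small step $\delta\lambda$, accompanied by the canonical transformation that $A$ generates, produces the energy variance $\delta\lambda^2\|R\|^2$ to leading order.

By the spectral theorem, the minimizer of Eq. (2) in $L^2$ is the usual regularized AGP, $-\frac12\int\mathrm{sgn}(t)e^{-\mu|t|}V(t)\,dt$. Let $\varrho$ be the spectral measure of $V$, and let $W_t=\int_0^tV(s)\,ds$. The minimum is

$$
S(\mu,\infty)=\int\frac{\mu^2\,d\varrho(\omega)}{\omega^2+\mu^2}=\frac{\mu^3}{2}\int_0^\infty e^{-\mu t}\langle W_t^2\rangle\,dt . \tag{3}
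$$

### 2.2 Chaotic Dynamics

We use two assumptions.

**(C) Chaos.** On $\Omega$, all Lyapunov exponents of the flow on $M$ are nonzero, apart from the one along the flow.

**(D) Normal diffusion.** As $t\to\infty$, $\langle W_t^2\rangle/t\to2D>0$, and $W_t/\sqrt t$ converges in law to a centered Gaussian of variance $2D$.

The exponents come in pairs of opposite sign. We call the smallest and largest positive ones $\Lambda_{\min}$ and $\Lambda_{\max}$. For two degrees of freedom they coincide. Assumption (D) is the behavior associated with strong chaos in [11], and by Eq. (3) it gives $S(\mu,\infty)\simeq D\mu$. We assume neither uniform hyperbolicity nor mixing.

### 2.3 Bounded Gradient

Fix any $p\in[1,\infty]$ and define

$$
S(\mu,G)=\inf\big\{S_\mu[A]:\ A\in C^\infty(M),\ \|\nabla A\|_{L^p(m)}\le G\big\}.
$$

Our main result is the following. *Assume (C) and (D). As $G\to\infty$ and $\mu\to0$ in any manner, with $\mu=0$ allowed,*

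$$
(1-o(1))\,D\mu\coth\frac{\mu\ln G}{\Lambda_{\min}}\ \le\ S(\mu,G)\ \le\ (1+o(1))\,D\mu\coth\frac{\mu\ln G}{\Lambda_{\max}} . \tag{4}
$$

Expressions at $\mu=0$ are understood as limits. When $\Lambda_{\min}=\Lambda_{\max}=\Lambda$ this is Eq. (1), which has two direct consequences.

- The least gradient that achieves $\|R\|\le\varepsilon$ is $\exp[(1+o(1))D\Lambda/\varepsilon^2]$.
- There is no barrier at $\mu=\Lambda$. For small $\mu$, the action of the regularized AGP is matched within a fixed factor $1+\eta$ at $\ln G\simeq(\Lambda/2\mu)\ln(1+2/\eta)$.

## 3 Methods

Write $L=\ln G$. It suffices to prove the upper bound for $p=\infty$ and the lower bound for $p=1$, along sequences with $\mu L\to\kappa\in[0,\infty]$. We suppress the sequence index, and $C$ denotes constants independent of it.

The case $\kappa=\infty$ follows from the others. Its lower bound is Eq. (3). For its upper bound, use the smaller gradient $e^{K/\mu}$ and then let $K\to\infty$. We therefore take $\kappa<\infty$.

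### 3.1 Filtered Time Integrals

For a fixed, compactly supported $f$ of bounded variation, set

$$
Z[f]=\frac1{\sqrt L}\int f(t/L)\,V(t)\,dt=-\frac1{\sqrt L}\int W_{Ls}\,df(s).
$$

Stationarity and (D) give $\langle W_{Ls}W_{Ls'}\rangle/L\to D(|s|+|s'|-|s-s'|)$, the covariance of Brownian motion. By bounded convergence,

$$
\langle Z[f]\,Z[g]\rangle\to2D\int fg\,ds . \tag{5}
$$

Convergence in law together with convergence of second moments makes $W_t^2/t$ uniformly integrable. The Cauchy–Schwarz inequality in the measure $|df|$ passes this property to $Z[f]$:

$$
\sup_{L\ge1}\,\langle Z[f]^2\,\mathbf 1_E\rangle\to0\quad\text{as }\nu(E)\to0 . \tag{6}
$$

### 3.2 Construction of the Generator

For $a>0$, let $g_a(s)=\sinh\kappa(a-s)/\sinh\kappa a$ on $[0,a]$, and $g_a=0$ for $s>a$. At $\kappa=0$ this is the familiar Cesàro weight $1-s/a$. Define

$$
A_a=-\frac12\int\mathrm{sgn}(t)\,g_a(|t|/L)\,V(t)\,dt . \tag{7}
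$$

Integration by parts gives the residual $R_a=-\frac1{2L}\int g_a'(|t|/L)V(t)\,dt$. Both $A_a/\sqrt L$ and $\sqrt L\,R_a$ have the form $Z[f]$, so Eq. (5) yields

$$
L\,S_\mu[A_a]\to D\int_0^a\big(g_a'^2+\kappa^2g_a^2\big)\,ds=D\kappa\coth\kappa a . \tag{8}
$$

The gradient of $A_a$ is a filtered integral of $\nabla V(t)\cdot\Phi(t)$, as in [13]. It can be too large on rare trajectories that stretch faster than $\Lambda_{\max}$. On these we switch to a shorter filter.

Take $a<1/\Lambda_{\max}$ and choose $\Lambda_{\max}<\Lambda_1<\Lambda_2<1/a$. App. A gives smooth functions $h_\pm\ge0$ with $\langle h_\pm\rangle<\Lambda_1$ such that, everywhere on $M$,

$$
|\Phi(\pm t)|\le C\exp\int_0^th_\pm(\pm s)\,ds,\qquad t\ge0 . \tag{9}
$$

Let $\bar h_\pm=(aL)^{-1}\int_0^{aL}h_\pm(\pm s)\,ds$. Let $\zeta$ be a smooth step, equal to $1$ below $\Lambda_1$ and to $0$ above $\Lambda_2$. By compactness there is a fixed $a'\in(0,a)$ with $|\Phi(t)|\le e^{L/2}$ everywhere for $|t|\le a'L$. Our generator is

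$$
A=\chi A_a+(1-\chi)A_{a'},\qquad \chi=\zeta(\bar h_+)\,\zeta(\bar h_-), \tag{10}
$$

and its residual is

$$
R=\chi R_a+(1-\chi)R_{a'}-\dot\chi\,(A_a-A_{a'}).
$$

The time derivative of $\bar h_\pm$ is $\pm[h_\pm(\pm aL)-h_\pm]/aL$, so $|\dot\chi|\le C/L$.

On the support of $\chi$, Eq. (9) gives $|\Phi(t)|\le Ce^{\Lambda_2aL}$ for $|t|\le aL$. The gradients of $A_a$, $R_a$, $\chi$ and $\dot\chi$ are therefore at most $CLe^{\Lambda_2aL}$ there. Those of $A_{a'}$ and $R_{a'}$ are at most $CLe^{L/2}$ everywhere, and all these functions are $O(L)$. Since $\Lambda_2a<1$, for large $L$

$$
\sup_M|\nabla A|\le G,\qquad \sup_M|\nabla\dot A|\le G . \tag{11}
$$

By the ergodic theorem, the set $E=\{\max(\bar h_+,\bar h_-)\ge\Lambda_1\}$ has $\nu(E)\to0$. Outside $E$ we have $A=A_a$ and $R=R_a$. Applying Eq. (6) on $E$ gives

$$
L\|R-R_a\|^2+L^{-1}\|A-A_a\|^2\to0 . \tag{12}
$$

Thus $A$ also satisfies Eq. (8). Letting $a\uparrow1/\Lambda_{\max}$ proves the upper bound in Eq. (4).

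### 3.3 Independence of Past and Future

A function with gradient $G$ resolves distances down to about $1/G$. It should therefore carry no information about the trajectory beyond the time $L/\Lambda_{\min}$. We now make this precise.

Fix $a>1/\Lambda_{\min}$ and $\gamma\in(1/a,\Lambda_{\min})$. Write $x\sim_sy$ if $d(\varphi_tx,\varphi_ty)=O(e^{-\gamma t})$ as $t\to\infty$. Write $x\sim_uy$ for the same property in reversed time.

We call a uniformly bounded sequence of functions $F$ *future-type* if $\|F-\tilde F\|\to0$ for some uniformly bounded smooth $\tilde F$ such that

$$
\sup_M|\dot{\tilde F}|\to0,\qquad \tilde F(x)-\tilde F(y)\to0\ \text{ for each pair }x\sim_sy .
$$

*Past-type* sequences are defined with $\sim_u$. Each class is closed under products and complex conjugation. Apps. B and C prove three facts using (C) alone.

**(i)** If $P$ is past-type and $F$ is future-type, then $\langle PF\rangle-\langle P\rangle\langle F\rangle\to0$.

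**(ii)** Let $\psi$ be smooth and bounded, with bounded derivative. If $\theta\to0$ and the times $t\ge0$ are arbitrary, then $\psi(\theta W_t)$ is future-type and $\psi(\theta W_{-t})$ is past-type.

**(iii)** Let $F$ be smooth and uniformly bounded, with $\|\dot F\|\to0$ and $\int|\nabla F|\,dm\le e^{L+o(L)}$. Then $F(aL)$ is future-type and $F(-aL)$ is past-type.

Fact (i) is a version of Hopf's argument. The use of weak limits in that argument follows Babillot and Coudène [15].

### 3.4 Lower Bound for Arbitrary Generators

Let $A$ be any sequence with $\int|\nabla A|\,dm\le G$. We may assume that $LS_\mu[A]$ is bounded, so that $\|R\|\le C/\sqrt L$.

Let $c$ be a median of $A$, and put $B=(A-c)/\sqrt L$. Then $\|\dot B\|\to0$. The identity

$$
A(t)-A=W_t-\int_0^tR(s)\,ds \tag{13}
$$

shows that $\|B(sL)-B(s'L)\|$ is bounded for fixed $s,s'$. The gradient constraint enters only through

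$$
\int|\nabla\zeta(B)|\,dm\le C_\zeta\,G \tag{14}
$$

for fixed smooth $\zeta$ with compactly supported derivative. Hence (iii) applies to $\zeta(B)$.

*The distribution of $B$ is tight.* Choose smooth steps with values in $[0,1]$ as follows. The step $\zeta_1$ is $0$ below $K+1$ and $1$ above $K+2$. The step $\zeta_2$ is $1$ below $0$ and $0$ above $1$. Then $\langle\zeta_2(B)\rangle\ge\frac12$, and (i) gives

$$
\tfrac12\,\nu(B\ge K+2)\le\big\langle\zeta_1(B(aL))\,\zeta_2(B(-aL))\big\rangle+o(1)\le\frac C{K^2}+o(1). \tag{15}
$$

The last step is Chebyshev's inequality for $B(aL)-B(-aL)$. The lower tail is treated in the same way.

*Distant values of $B$ are uncorrelated with the perturbation.* Fix $\delta>0$ and let $Z=W_{\delta L}/\sqrt L$. Write $B_+=B((a+\delta)L)$ and $B_-=B(-aL)$. We claim that

$$
\langle Z\,(B_+-B_-)\rangle\to0 . \tag{16}
$$

Let $\tau$ be smooth, with $\tau(b)=b$ for $|b|\le K$, $0\le\tau'\le1$, and $\tau'$ compactly supported. Since $Z$ is bounded in $L^2$, it is uniformly approximated in $L^1$ by truncations $\psi(Z)$, which are future-type by (ii). As $\langle Z\rangle=0$, facts (i) and (iii) give $\langle Z\tau(B_-)\rangle\to0$. After a time shift by $-\delta L$, the truncations of $Z$ are past-type and $\tau(B_+)$ is future-type. Thus $\langle Z\tau(B_+)\rangle\to0$ as well.

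The remainder $b-\tau(b)$ is 1-Lipschitz and vanishes on $[-K,K]$. Its contribution to Eq. (16) is at most $\|Z\mathbf 1_E\|\,\|B_+-B_-\|$, where $E=\{\max|B_\pm|>K\}$. By Eqs. (6) and (15), this is arbitrarily small for large $K$. This proves Eq. (16).

*The action controls the correlations in between.* On $I=[-a,a+\delta]$ define

$$
k(s)=L^{-1/2}\langle Z\,A(sL)\rangle,\qquad r(s)=L^{1/2}\langle Z\,R(sL)\rangle .
$$

Cover $I$ by finitely many intervals $[j\delta,(j+1)\delta]$. By Eq. (5), the Gram matrix of the functions $Z(-j\delta L)$ tends to $2D\delta$ times the identity. Bessel's inequality then gives, for every real $F$,

$$
\int_I\langle ZF(sL)\rangle^2ds\le\int_0^\delta\sum_j\langle Z(-j\delta L)\,F(uL)\rangle^2du\le(2D\delta^2+o(1))\|F\|^2 .
$$

Taking $F=R$ and $F=A$,

$$
\int_I(r^2+\kappa^2k^2)\,ds\le(2D\delta^2+o(1))\,L\,S_\mu[A]. \tag{17}
$$

Now multiply the identity $k'+r=L^{1/2}\langle ZV(sL)\rangle$ by

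$$
w(s)=\cosh\kappa\big(a-\mathrm{dist}(s,[0,\delta])\big)
$$

and integrate over $I$. Since $w=1$ at both endpoints,

$$
\langle Z\,Z[w\mathbf 1_I]\rangle=\langle Z(B_+-B_-)\rangle+\int_I(wr-w'k)\,ds . \tag{18}
$$

The left side tends to $2D\delta\cosh\kappa a$, and the boundary term vanishes by Eq. (16). Direct integration gives

$$
\int_I\big(w^2+w'^2/\kappa^2\big)\,ds=\cosh^2(\kappa a)\,\big(\delta+2\kappa^{-1}\tanh\kappa a\big),
$$

where for $\kappa=0$ we have $w=1$ and omit the $w'$ term. The Cauchy–Schwarz inequality in Eq. (18), combined with Eq. (17), yields

$$
\liminf L\,S_\mu[A]\ge\frac{2D}{\delta+2\kappa^{-1}\tanh\kappa a}.
$$

Letting $\delta\to0$ and $a\downarrow1/\Lambda_{\min}$ completes the proof of Eq. (4).

### 3.5 Optimal Regularization Scheme

When $\Lambda_{\min}=\Lambda_{\max}=\Lambda$ and $\kappa<\infty$, the optimal generator is asymptotically unique. The constraint set is convex, and

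$$
\|\dot A-\dot A'\|^2+\mu^2\|A-A'\|^2=2S_\mu[A]+2S_\mu[A']-4S_\mu\big[\tfrac12(A+A')\big].
$$

Let $A$ be admissible with $S_\mu[A]\simeq S(\mu,G)$, and take $A'$ from Eq. (10). Bound the last term with Eq. (4), use Eqs. (5) and (12), and let $a\uparrow1/\Lambda$. We find

$$
\|\dot A-\dot A_{1/\Lambda}\|^2+\mu^2\|A-A_{1/\Lambda}\|^2=o(1/L).
$$

In this norm, every near-optimal generator agrees to leading order with the AGP filtered by $\sinh\mu(T-|t|)/\sinh\mu T$ on $|t|\le T=\ln G/\Lambda$.

The choice of filter therefore matters. For a Gaussian filter, the estimate in [13] is $\ln G\sim(\Lambda/2\mu)^2$, while $\|R\|^2$ is of order $D\mu$. On that estimate the squared residual falls as $(\ln G)^{-1/2}$, compared with $(\ln G)^{-1}$ for Eq. (10).

### 3.6 Several Lyapunov Exponents

The upper bound in Eq. (4) is exact in any dimension if the fastest direction alone randomizes $W_t$. Precisely, suppose there are measurable partitions $\xi_\pm$ of $\Omega$ with two properties. First, points in one cell of $\xi_\pm$ approach each other as $O(e^{-\gamma|t|})$ when $t\to\mp\infty$, for every $\gamma<\Lambda_{\max}$. Second, the cell averages satisfy

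$$
\big\|\,\mathbb E[W_{\pm t}\,|\,\xi_\pm]\,\big\|=o(\sqrt t). \tag{19}
$$

It is enough to prove Eq. (16) for all $a>1/\Lambda_{\max}$. The tightness of $B$ is already known. The smoothing in App. C shows that $\tau(B_-)$ differs from its $\xi_+$-average by $o(1)$ in norm. Eq. (19) then gives $\langle Z\tau(B_-)\rangle\to0$. The term with $B_+$ is handled with $\xi_-$ after the time shift. The rest of Sec. 3.4 is unchanged, so Eq. (1) holds with $\Lambda=\Lambda_{\max}$.

## 4 Analytical Examples

### 4.1 Uniformly Hyperbolic Systems

If the flow on $M$ is Anosov, then (C) holds with $\Omega=M$. Unless $V$ is the time derivative of a continuous function, $W_t/\sqrt t$ has a nondegenerate Gaussian limit and its moments converge [16], which is (D). Eq. (1) therefore holds for every such $V$ in free motion on a compact negatively curved surface, and in the Anosov triple linkage [17].

### 4.2 Linear Maps

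Let $\mathsf C$ be a hyperbolic symplectic integer matrix acting on a torus once per unit time. Its suspension, with phase $s\in[0,1)$, is an energy shell in extended phase space. Take $V=b(s)\cos(2\pi k\cdot x)$, where $k\ne0$ is an integer vector and $b$ is a smooth bump in $(0,1)$ with unit integral. The functions $\cos(2\pi k\cdot\mathsf C^nx)$ are orthogonal, so $D=\frac14$. On the two-torus,

$$
S(0,G)\simeq\frac{\Lambda}{4\ln G}. \tag{20}
$$

Next take a product of two such maps, with $V$ depending on one factor. Averaging $A$ over the other factor increases neither the action nor the gradient norm in a product metric. Eq. (20) then holds with the exponent of the chosen factor, which may be either $\Lambda_{\min}$ or $\Lambda_{\max}$. Both sides of Eq. (4) are thus attained, and the maximal exponent alone does not always determine the cost.

Finally, suppose that $\mathsf C$ has real eigenvectors $v_\pm$ with exponents $\pm\Lambda_{\max}$, and that $k\cdot v_\pm\ne0$. Partition the unit cube into segments parallel to $v_\pm$. On a segment of length $l$, the average of $\cos(2\pi k\cdot\mathsf C^{\pm n}x)$ is $O(e^{-n\Lambda_{\max}}/l)$. Segments shorter than $l$ have total measure $O(l)$. The $L^2$ norms of these averages are therefore summable, so Eq. (19) holds and Eq. (20) applies with $\Lambda_{\max}$.

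### 4.3 Integrable Systems

For comparison, suppose that $|\Phi(t)|\le C(1+|t|)$, as on a compact family of invariant tori. Subtract from $V$ its time average, and suppose that $\varrho([-\eta,\eta])=O(\eta^\alpha)$ with $0<\alpha<4$. The AGP with regularizer $\eta$ has gradient $O(\eta^{-2})$ and

$$
\|R\|^2=\int\frac{\eta^4\,d\varrho}{(\omega^2+\eta^2)^2}=O(\eta^\alpha).
$$

Thus $S(0,G)=O(G^{-\alpha/2})$, and the cost of accuracy is polynomial.

## 5 Further Results

### 5.1 Anomalous Diffusion

In a mixed phase space, trapping near regular islands can violate (D). The cost remains exponential. *Assume only (C). Then either a measurable function $\mathcal A$ satisfies $\mathcal A(t)-\mathcal A=W_t$ almost everywhere on $\Omega$ for each $t$, or for every $\epsilon>0$ and all large $G$*

$$
S(0,G)\ge(\ln G)^{-1-\epsilon}. \tag{21}
$$

The first alternative means that an exact, possibly discontinuous, AGP exists. By Eq. (1), the exponent $-1$ cannot be improved.

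Let $c_t(\theta)=\langle e^{i\theta W_t}\rangle$. We first show that, for admissible generators and times $0\le t\le L$,

$$
\theta\to0\ \text{ and }\ \theta L\|R\|\to0\quad\Longrightarrow\quad c_t(\theta)\to1 . \tag{22}
$$

Put $F=e^{i\theta A}$. Eq. (13) gives $F=F(\pm aL)\,e^{-i\theta W_{\pm aL}}+o(1)$ in norm. By (ii) and (iii), $F$ is both future-type and past-type. Applying (i) to $\bar F$ and $F$ gives $|\langle F\rangle|\to1$, so $F$ is asymptotically constant. Using Eq. (13) again, $e^{i\theta W_t}=F(t)\bar F+o(1)\to1$ in norm, which proves Eq. (22).

It remains to find times at which $c_t(\theta)$ is far from $1$. We adapt the blocking method used for mixing sequences [18]. Since $W_{s+t}\circ\varphi_{-s}=W_t-W_{-s}$, facts (i) and (ii) imply

$$
\Delta(\theta)\equiv\sup_{s,t\ge0}|c_{s+t}(\theta)-c_s(\theta)c_t(\theta)|\to0\quad\text{as }\theta\to0 .
$$

Call a pair $(\theta,t)$ *dephased* if $\mathrm{Re}\,c_t(\theta)\le\frac12$. Given an integer $J$, choose $\theta_J$ so that $J\Delta(\theta)\le\frac14$ for $0<\theta\le\theta_J$. For such $\theta$,

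$$
|1-c_t(\theta)|\ge8/J\quad\Longrightarrow\quad(\theta,jt)\text{ is dephased for some }j\le J . \tag{23}
$$

Indeed, with $z=c_t(\theta)$ we have $|J^{-1}\sum_{j=1}^Jz^j|\le\frac14$. Some $j$ therefore has $\mathrm{Re}\,z^j\le\frac14$, while $|c_{jt}(\theta)-z^j|\le J\Delta\le\frac14$.

Suppose first that no pair with small $\theta>0$ is dephased. By Eq. (23), $\sup_t|1-c_t(\theta)|\to0$ as $\theta\to0$, so the laws of $W_t$ are tight. This implies the first alternative [19], by the following argument. Averaging $\nu\times\delta_0$ under the flow $(x,w)\mapsto(\varphi_tx,w+W_t(x))$ gives, by tightness, an invariant probability measure with marginal $\nu$. Its smallest conditional median $\mathcal A(x)$ satisfies $\mathcal A(t)-\mathcal A=W_t$.

Otherwise, fix an integer $K\ge2$, set $J=16K^2$, and choose a dephased pair $(\theta_0,t_0)$ with $\theta_0\le\theta_J$. The inequality $1-\cos Kx\le K^2(1-\cos x)$ gives

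$$
1-\mathrm{Re}\,c_{t_0}(\theta_0/K)\ge\frac1{2K^2}=\frac8J .
$$

Applying Eq. (23) and iterating, we obtain dephased pairs $(\theta_0K^{-k},t_k)$ with $t_k\le t_0J^k$. For each large $L$ there is thus a dephased pair with $t\le L$ and $\theta\le CL^{-\beta}$, where $\beta=\ln K/\ln(16K^2)$.

Choose $K$ so that $\beta>(1-\epsilon)/2$. If $\|R\|^2\le L^{-1-\epsilon}$ along a sequence, then $\theta L\|R\|\to0$ and Eq. (22) contradicts dephasing. This proves Eq. (21).

Superdiffusion raises the cost further. Suppose that $W_t/t^\beta$ converges in law to a variable that is not identically zero, with $\frac12<\beta<1$. Eq. (22) with $t=L$ and $\theta\propto L^{-\beta}$ then shows that $S(0,G)\ge c\,(\ln G)^{2\beta-2}$ for some $c>0$ and all large $G$.

### 5.2 Polynomial Approximations

Let $H$ be a polynomial on $\mathbb R^{2N}$, as in the Hénon–Heiles and FPUT models. *Under the same respective assumptions, Eqs. (4) and (21) hold with $G$ replaced by $n$ when the infimum runs over all polynomials of degree at most $n$, with no restriction on their coefficients.*

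For the lower bounds, let $A$ have degree at most $n$ and let $u$ be a regular value of $A|_M$. By Bézout's theorem, almost every affine two-plane meets $M\cap\{A=u\}$ in at most $n\deg H$ points. By the Cauchy–Crofton formula, this level set has area at most $Cn$. The coarea formula gives, for every smooth $\zeta$,

$$
\int|\nabla\zeta(A)|\,dm\le Cn\int|\zeta'(u)|\,du . \tag{24}
$$

This supplies Eq. (14) with $G=n$, so Sec. 3.4 applies unchanged.

Sec. 5.1 needs one modification. There $\|R\|$ is bounded, so the argument of Eq. (15) shows that $(A-c)/L$ is tight. Let $\eta$ be a smooth, compactly supported function equal to $1$ near zero. Multiplying $F=e^{i\theta A}$ by $\eta((A-c)/L^2)$ changes it by $o(1)$ in norm and preserves $\|\dot F\|\to0$. By Eq. (24), the product has mean gradient at most $CnL^2=e^{L+o(L)}$. Hence (iii) and Eq. (22) remain valid.

For the upper bound, take $A$ from Eq. (10) with $G=n/\ln n$. Identify a neighborhood of $M$ with $M\times(-1,1)$. Extend $A$ and the Hamiltonian vector field $X$ independently of the second coordinate, and multiply by cutoffs in that coordinate. By Eq. (11), both $A$ and $X\cdot\nabla A$ have Lipschitz constant $O(G)$. Rescale so that their supports lie in a cube of side $1$.

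Let $\mathcal K(y)$ be the Jackson-type kernel proportional to $\prod_{i=1}^{2N}(T_q(y_i)/y_i)^4$, normalized on $[-1,1]^{2N}$. Here $T_q$ is a Chebyshev polynomial, and $q$ is the largest odd integer below $n/8N$. Since $|T_q(y)|=|\sin(q\arcsin y)|$, the first absolute moment of $\mathcal K$ on this cube is $O(1/n)$.

The convolution $Q=\mathcal K*A$ is a polynomial of degree at most $n$. On $M$ it satisfies $|Q-A|\le CG/n$, and

$$
\dot Q(x)=\int\mathcal K(y)\,X(x)\cdot\nabla A(x-y)\,dy=\dot A(x)+O(G/n),
$$

because replacing $X(x)$ by $X(x-y)$ costs $O(G|y|)$. These errors change $\sqrt{S_\mu}$ by $O(1/\ln n)$, which is negligible. Since $\ln G\simeq\ln n$, the upper bound follows.

For two degrees of freedom, the best polynomial of degree $n$ thus has $\|R\|^2\simeq D\Lambda/\ln n$. To halve the residual energy variance, one must roughly square the degree. For polynomial $V$, the nested-bracket ansatz of order $\ell$ [8] has degree $O(\ell)$, so its action is at least $(1-o(1))D\Lambda_{\min}/\ln\ell$.

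## 6 Conclusions

We have found the exact asymptotic relation between the accuracy of a classical AGP and the size of its gradient for chaotic, normally diffusing systems with two degrees of freedom. A gradient $G$ allows the generator to follow a trajectory for a time $\ln G/\Lambda$. No phase space function makes better use of this time than Eq. (10), and polynomials of degree $n$ perform as generators with gradient $n$ do. This gives a quantitative answer to two questions raised in [13]: how low-frequency probes of chaos relate to Lyapunov instability, and how approximate AGPs compare with the exact regularized one.

The results have three limits. They are asymptotic and concern the instantaneous action, not the outcome of a finite protocol. Assumption (C) is supported numerically for the Hénon–Heiles and FPUT models, but we do not prove it for them. When the positive exponents differ, we identify the constant in general only under Eq. (19), and it remains open whether that condition holds for generic coupled systems.

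## Appendices

### A Bound on the Tangent Map

The functions $\ell^{-1}\ln^+|\Phi(\pm\ell)|$ are uniformly bounded. By Oseledets' theorem they converge to $\Lambda_{\max}$ almost everywhere on $\Omega$. Fix $\ell$ so that both have average below $\Lambda_1$, and choose smooth upper bounds $h_\pm$ whose averages are still below $\Lambda_1$.

For $t\ge\ell$ and $u\in[0,\ell]$, split $[0,t]$ into $[0,u]$, blocks of length $\ell$, and a shorter remainder. The chain rule gives

$$
\ln|\Phi(t)|\le C+\ell\sum_{j\ge0,\ u+(j+1)\ell\le t}h_+(u+j\ell).
$$

Averaging over $u$ and using $h_+\ge0$ gives Eq. (9). Times $t<\ell$ are absorbed into $C$, and negative times are treated in the same way.

### B Hopf Argument

We use three results of Pesin theory [20], which hold under (C) for any $\gamma<\Lambda_{\min}$. Their form for flows is collected in [21].

1. Up to a null set, $\Omega$ is covered by countably many compact blocks. On each block, the local stable and unstable discs have uniform size, vary continuously, and consist of points related by $\sim_s$ and $\sim_u$ respectively. The unstable discs are uniformly transverse to the weak-stable discs, which are stable discs swept along the flow for a short time.
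2. The conditional measures of $\nu$ on unstable discs are absolutely continuous with respect to disc volume.
3. Sliding along weak-stable discs from one unstable disc to a nearby one preserves null sets in both directions.

To prove (i), replace $P$ and $F$ by their smooth versions and subtract $\langle P\rangle$ from $P$. Since $\sup|\dot P|\to0$, every weak limit of $P$ in $L^2(\nu)$ is invariant and has zero mean. By ergodicity, $P\to0$ weakly.

Divide $\Omega$, up to a null set, into countably many disjoint small pieces $\Pi$ of the blocks. Since the functions are uniformly bounded, it is enough to show that $\int_\Pi PF\,d\nu\to0$ for each piece.

Fix $x_0\in\Pi$. For $x\in\Pi$, let $y(x)$ be the intersection of the weak-stable disc of $x$ with the unstable disc of $x_0$. Let $z(x)$ be the intersection of the unstable disc of $x$ with the weak-stable disc of $x_0$. By the definitions in Sec. 3.3,

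$$
F(x)-F(y(x))\to0,\qquad P(x)-P(z(x))\to0 .
$$

By items 2 and 3, the conditional law of $y$ given $z$ is absolutely continuous with respect to the volume $\alpha$ on the unstable disc of $x_0$. The image of $\nu|_\Pi$ under $(y,z)$ is therefore $\rho(y,z)\,d\alpha\,d\beta$, where $\beta$ is the image under $z$ and $\rho$ is integrable. Bounded convergence gives

$$
\int_\Pi PF\,d\nu=\iint F(y)P(z)\,\rho\,d\alpha\,d\beta+o(1).
$$

Any subsequence has a further subsequence along which $F\to f$ in $L^\infty(\alpha)$ and $P\to u$ in $L^\infty(\beta)$, both in the weak-* sense. Finite sums of products $\rho_1(y)\rho_2(z)$ are dense in $L^1$, so the double integral tends to $\iint fu\rho\,d\alpha\,d\beta$.

The same number is the limit of $\iint f(y)P(z)\rho\,d\alpha\,d\beta$, and hence of $\int_\Pi f(y(x))P(x)\,d\nu$. This last limit is zero because $P\to0$ weakly, which proves (i).

### C Future-Type Sequences

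For (ii), the derivative of $\theta W_t$ along the flow is $\theta(V(t)-V)$, which tends to zero uniformly. If $x\sim_sy$, then for all $t\ge0$

$$
|W_t(x)-W_t(y)|\le\sup|\nabla V|\int_0^\infty d(\varphi_sx,\varphi_sy)\,ds<\infty .
$$

Multiplying by $\theta\to0$ proves the claim.

For (iii), mollify $F$ at scale $r$, using finitely many charts and a partition of unity. The result $F_r$ is uniformly bounded and satisfies

$$
\int|F_r-F|\,dm\le Cr\Big(1+\int|\nabla F|\,dm\Big),\qquad \sup|\nabla F_r|\le C/r .
$$

Choose $1/r=L\,(e^L+\int|\nabla F|\,dm)=e^{L+o(L)}$. Since $\nu\le m/m(\Omega)$ and the functions are bounded, $\|F_r-F\|\to0$.

Next choose $t_*\to\infty$ so slowly that $t_*=o(L)$ and $t_*\|\dot F\|\to0$. Put $\tilde F=t_*^{-1}\int_0^{t_*}F_r(t)\,dt$. Then

$$
\|\tilde F-F\|\le\|F_r-F\|+t_*\|\dot F\|\to0,\qquad \sup|\dot{\tilde F}|\le C/t_*,\qquad \sup|\nabla\tilde F|\le e^{L+o(L)},
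$$

where the last bound uses $|\Phi(t)|\le e^{C|t|}$. If $x\sim_sy$, then

$$
|\tilde F(\varphi_{aL}x)-\tilde F(\varphi_{aL}y)|\le C_{x,y}\,e^{(1-\gamma a)L+o(L)}\to0,
$$

because $\gamma a>1$. Hence $F(aL)$ is future-type. The past-type statements in (ii) and (iii) follow by reversing time.
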